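# Optimal Randomized Speed Scaling With Hidden Deadlines

Claude

*Autonomous unpublished manuscript*

## Abstract

Unit jobs with payoffs arrive in slotted time, and a server pays a convex energy cost $g(k)$ to process $k$ jobs in one slot. Every job has a deadline that the online algorithm cannot see. Reddy and Vaze gave an algorithm that is optimal among deterministic algorithms for every convex $g$, but did not determine its competitive ratio. We give an algorithm that is optimal among all randomized algorithms for every convex $g$. We also characterize both optimal ratios exactly in terms of the convex conjugate of $g$. Whenever $g$ is not linear and the deterministic ratio $D$ is finite, the randomized ratio is strictly smaller than $D$ and at most $1+2\ln D$. For $g(k)=k^2$ the ratio drops from $2.618$ to exactly $1.822\ldots$, which is below the best ratio known to us even when deadlines are revealed. For $g(k)=k^\alpha$ and every $\alpha>1$, the deterministic ratio is $\max\{d_\alpha,1+\sqrt2\}$, where $d_\alpha-1=d_\alpha^{1/\alpha}$.

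**Keywords:** online algorithms, speed scaling, randomized algorithms, online matching.

## 1 Introduction

A server that runs faster completes more work but spends more energy on each unit of it. Speed scaling is the problem of managing this trade-off without knowing the future. In the slotted version, each job needs one slot and earns its payoff if it is processed by its deadline. Any number $k$ of jobs may share a slot at a convex cost $g(k)$, and the goal is to maximize total payoff minus total cost.

Reddy and Vaze [12] introduced the robust form of this problem, in which payoffs are revealed on arrival and deadlines are not. Their main theorem states that an algorithm called min-LCR has the best competitive ratio among deterministic online algorithms, for every convex $g$. The proof does not evaluate this ratio. For $g(k)=k^\alpha$, they show that it equals $(3+\sqrt5)/2\approx2.618$ at $\alpha=2$ and lies in $[1+\sqrt2,3]$ for $\alpha>2$. They improve the upper bound to $2.618$ for $\alpha\ge2.5$.

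Their lower bound comes from an adversary that predicts which jobs will be processed, gives those jobs long deadlines, and lets the others expire. A randomized algorithm cannot be predicted in this way. This leaves two questions: what is the best ratio when randomization is allowed, and what is the value of the deterministic optimum?

We answer both with one algorithm, which we call Offer. On arrival, each job sets aside part of its payoff as an *offer* toward the energy bill. In each slot, the server lists the waiting jobs by decreasing offer, and goes down the list for as long as the offer covers the marginal cost. Offering a fixed fraction of the net payoff gives an optimal deterministic algorithm. Drawing each offer once, from a distribution determined by the conjugate of $g$, gives an optimal randomized algorithm.

### 1.1 Contributions

Let $R$ and $D$ denote the optimal randomized and deterministic competitive ratios.

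- For every convex $g$, we show that rand-Offer is an optimal randomized algorithm, and we characterize $R$ by a one-dimensional integral (Theorem 1). No smoothness or growth condition on $g$ is needed.
- For every convex $g$, we characterize $D$, and hence the ratio of min-LCR (Theorem 2).
- If $g$ is not linear and $D<\infty$, then $R<D$ and $R\le1+2\ln D$ (Corollary 1). So the guarantee of [12] is strictly improved whenever it is finite and $g$ is not linear.
- For $g(k)=k^\alpha$, we evaluate $D$ for all $\alpha>1$ and $R$ for all $1<\alpha\le2.328$ (Theorem 3). For larger $\alpha$, Theorem 1 still determines $R$, but we have no closed form and prove $1.7\le R<1.772$.
- In particular, $R<2$ for every $\alpha\ge1.5$. The best ratio we know of for *revealed* deadlines is $2$ [4] (see [12]), so our algorithm improves on it, in expectation, without reading the deadlines.

| $\alpha$ | bounds on $D$ in [12] | $D$ | $R$ |
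|---|---|---|---|
| 1.5 | none | 3.148 | 1.992 |
| 2 | 2.618 | 2.618 | 1.822 |
| 2.25 | [2.414, 3] | 2.504 | 1.782 |
| 3 | [2.414, 2.618] | 2.414 | in [1.715, 1.772] |

### 1.2 Related Work

Speed scaling with deadlines goes back to Yao, Demers and Shenker [15]; see also [2], and [10] for jobs that carry values. These works assume that deadlines are known. The slotted profit model with known deadlines is due to [4]. The closest work to ours is [12], whose model and deterministic adversary we use.

If a slot can hold only one job, the problem becomes that of collecting weighted items from a dynamic set [3]. This is a case of vertex-weighted online matching, with the slots as online vertices. The optimal randomized ratio for that matching problem is $e/(e-1)$, by Karp, Vazirani and Vazirani [9] for equal weights and by Aggarwal et al. [1] in general. We take three ideas from this line of work:

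- giving each job one persistent random priority [1, 9];
- splitting the gain between the two sides, and comparing runs with and without one job, due to Devanur, Jain and Kleinberg [6] (see [7] for an interpretation with prices);
- a hard instance in which jobs disappear in random order [9].

With convex costs, the gain from a job depends on its position in the slot, so the results of [1, 9] do not apply. Ma and Simchi-Levi [11] allow several edge weights at each offline vertex and use random reserve prices. Their guarantee depends on the set of possible weights, and for $g(k)=k^2$ it deteriorates without bound as payoffs grow.

Characterizations of the optimal ratio for each individual function are known for concave returns, by Devanur and Jain [5], and for production costs, by Huang and Kim [8]; see also [13, 14]. Our use of convex conjugates follows this work. In those models the nonlinear term belongs to a resource that persists while requests arrive. Here it belongs to the arriving slot, and the jobs persist. The new ingredients in this paper are the offer function $\psi_r$ of Definition 2 and a lower bound that matches it for every $g$.

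## 2 Problem Definition

An input $\sigma$ is a finite list of jobs. Job $j$ has a payoff $v_j$ and is *available* from its arrival slot through its deadline slot. It is *pending* in a slot if it is available and was not processed earlier. Processing a set $P$ of pending jobs in one slot yields the profit $\sum_{j\in P}v_j-g(|P|)$. We assume that $g(0)=0$ and that the marginal costs $c_k=g(k)-g(k-1)$ are non-decreasing.

An online algorithm knows $g$. In each slot it sees the pending jobs and their payoffs, but not their deadlines. Let $C_{\mathsf{ALG}}(\sigma)$ be its total profit, and let $C_{\mathsf{OFF}}(\sigma)$ be the offline optimum. The algorithm is *$r$-competitive* if
$$C_{\mathsf{OFF}}(\sigma)\le r\,\mathbb E[C_{\mathsf{ALG}}(\sigma)]\quad\text{for every }\sigma .$$
The input is fixed independently of the algorithm's random choices, that is, the adversary is oblivious. The ratios $R$ and $D$ are the infima of such $r$ over randomized and deterministic algorithms, respectively, with $\inf\emptyset=\infty$.

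**Definition 1.** The *net payoff* of job $j$ is $w_j=v_j-g(1)$, and the *net cost* is $f(k)=g(k)-kg(1)$. The net marginal costs are $b_k=c_k-c_1$, so that $0=b_1\le b_2\le\cdots$. Let $b_\infty=\lim_k b_k\in[0,\infty]$.

The profit of a slot equals $\sum_{j\in P}w_j-f(|P|)$. Removing a job with $w_j\le0$ from a schedule never lowers the profit, so we discard such jobs and assume $w_j>0$.

The conjugate of $f$ is
$$F(x)=\sup_{k\in\mathbb Z_{\ge0}}\{kx-f(k)\}=\sum_{i\ge1}(x-b_i)^+\in[0,\infty].$$
It is the most that one slot can earn from an unlimited supply of jobs of net payoff $x$. The function $F$ is convex, non-decreasing and lower semicontinuous. It vanishes for $x\le0$, satisfies $F(x)\ge x$, and is finite and continuous on $(-\infty,b_\infty)$.

**Definition 2.** For $r\ge1$, $\theta\ge0$ and $w>0$, let
$$\psi_r(\theta)=\inf\{q\ge0:\ rF(q)\ge F(\theta)\},\qquad I_r(w)=\int_0^w\frac{d\theta}{w-\psi_r(\theta)},\qquad J(r)=\sup_{w>0}I_r(w).$$
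A pair $(\kappa,r)$ with $\kappa,r>1$ is *admissible* if $F(\kappa x)\le rF(x)$ for all $x\ge0$.

**Lemma 1.**

1. $\psi_r$ is non-decreasing, and $0\le\psi_r(\theta)\le\theta$.
2. If $0\le q<\psi_r(\theta)$, then $rF(q)<F(\theta)$. If $\psi_r(\theta)<b_\infty$, then $rF(\psi_r(\theta))\ge F(\theta)$.
3. $I_r(w)$ is non-increasing in $r$, and $I_r(w)\to I_s(w)$ as $r\downarrow s\ge1$.
4. If $(\kappa,r)$ is admissible, then $J(r)\le\kappa\ln\frac{\kappa}{\kappa-1}$.

*Proof.* Parts 1 and 2 follow from the definition and the continuity of $F$ below $b_\infty$.

For part 3, $\psi_r(\theta)$ is non-increasing in $r$. If $0\le q<\psi_s(\theta)$, then $sF(q)<F(\theta)$. This persists for $r$ close to $s$, which gives $\psi_r(\theta)\ge q$. Hence $\psi_r\uparrow\psi_s$ as $r\downarrow s$, and monotone convergence applies.

For part 4, admissibility gives $\psi_r(\theta)\le\theta/\kappa$, and $\int_0^w d\theta/(w-\theta/\kappa)=\kappa\ln\frac\kappa{\kappa-1}$. ∎

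## 3 Offer Algorithm

> **Algorithm 1: Offer, with parameter $r$**
>
> 1. When job $j$ arrives, fix its offer $q_j$ once and for all.
>    - **rand-Offer** (for $J(r)\le r$): independently draw $\theta_j\in(0,w_j)$ with density $\dfrac{1}{I_r(w_j)\,(w_j-\psi_r(\theta))}$, and set $q_j=\psi_r(\theta_j)$.
>    - **det-Offer**: set $q_j=(1-1/r)\,w_j$.
> 2. In each slot, list the pending jobs by non-increasing offer, breaking ties by job index. Let $q^{(i)}$ be the offer in position $i$.
> 3. Process the job in position $i$ if and only if $q^{(i)}\ge b_i$.

**Remark 1.** Offers decrease along the list and $b_i$ increases, so the processed jobs form a prefix. The other pending jobs are said to be *left over*.

The idea is to divide the profit between jobs and slots. A processed job keeps $w_j-q_j$, and its slot keeps the offers minus the net cost. The offer $\psi_r(\theta)$ is the level at which a slot earns a $1/r$ fraction of what it could earn from jobs of net payoff $\theta$. Thus a job that is left over certifies that its slot has earned a lot. The density of $\theta_j$ is inversely proportional to what the job keeps, so that all values of $\theta_j$ at which the job is processed contribute equally to its expected share.

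**Theorem 1.** *Let $g$ be convex and $r\ge1$. An $r$-competitive randomized algorithm exists if and only if $J(r)\le r$, and in that case rand-Offer with parameter $r$ is one. Consequently*
$$R=\inf\Big\{r\ge1:\ \sup_{w>0}\int_0^w\frac{d\theta}{w-\psi_r(\theta)}\le r\Big\}.$$
*If $R<\infty$, the infimum is attained, and rand-Offer with parameter $R$ is an optimal online algorithm.*

**Theorem 2.** *Let $g$ be convex and $r>1$. An $r$-competitive deterministic algorithm exists if and only if $\big(\frac r{r-1},r\big)$ is admissible, and in that case det-Offer with parameter $r$ is one. Consequently*
$$D=\inf\big\{r>1:\ F(w)\le rF\big((1-1/r)w\big)\text{ for all }w\ge0\big\}.$$

Lemmas 2 and 3 are common to both proofs. For Theorem 1, we then prove sufficiency in Lemma 4 and necessity in Lemma 5.

For a set $A$ of pending jobs with given offers, let $W(A)=\sum_i(q^{(i)}-b_i)^+$. This is the sum of the offers that are accepted from $A$, minus the net cost.

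**Lemma 2.** *Fix the offers.*

1. *If $A\subseteq B$, then $W(A)\le W(B)$, and every job left over from $A$ is also left over from $B$.*
2. *If $j$ is left over from $B$, then the same jobs are processed from $B$ and from $B\setminus\{j\}$. Moreover, $q_j<b_\infty$ and $F(q_j)\le W(B)$.*

*Proof.* Passing from $A$ to $B$ can only raise the $i$-th largest offer, and can only move a given job later in the list. This proves part 1.

For part 2, suppose $k$ jobs are processed from $B$. They all precede $j$, and $q_j\le q^{(k+1)}<b_{k+1}\le b_\infty$. Deleting $j$ leaves the first $k$ positions unchanged and does not raise the offer in position $k+1$. So the same jobs are processed. Finally,
$$F(q_j)=\sum_{i\le k}(q_j-b_i)^+\le\sum_{i\le k}(q^{(i)}-b_i)^+=W(B).\qquad∎$$

Let $E_t$ be the set of pending jobs in slot $t$, and let $W_t=W(E_t)$. Let $u_j=w_j-q_j$ if job $j$ is ever processed, and $u_j=0$ otherwise. All these shares are non-negative, and
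$$C_{\mathsf{ALG}}=\sum_ju_j+\sum_tW_t.\tag{1}$$
For $y\ge0$, define
$$\lambda(y)=\max\{x\ge0:\ F(x)\le ry\}.$$
The maximum exists because $F$ is lower semicontinuous, $F(0)=0$ and $F(x)\ge x$. The function $\lambda$ is non-decreasing.

**Lemma 3.** *Suppose that for every input, every job $j$, and every slot $t$ in which $j$ is available,*
$$r\,\mathbb E[u_j]+\mathbb E[\lambda(W_t)]\ge w_j.\tag{2}$$
*Then the algorithm is $r$-competitive.*

*Proof.* Let $O_t$ be the set of jobs that an optimal schedule processes in slot $t$. By (2) and the definitions of $F$ and $\lambda$,
$$\sum_{j\in O_t}w_j-f(|O_t|)\le r\sum_{j\in O_t}\mathbb E[u_j]+\mathbb E\big[|O_t|\lambda(W_t)-f(|O_t|)\big]\le r\sum_{j\in O_t}\mathbb E[u_j]+r\,\mathbb E[W_t].$$
The sets $O_t$ are disjoint. Summing over $t$ and using (1) proves the claim. ∎

**Lemma 4.** *If $J(r)\le r$, then rand-Offer is $r$-competitive.*

*Proof.* Fix a job $j$ and a slot $t$ in which it is available. Condition on $\theta_i$ for all $i\ne j$. Run the algorithm with these offers on the input with $j$ deleted, and let $E^-_\tau$ be its pending set in slot $\tau$. Put $\lambda^-=\lambda(W(E_t^-))$. This number does not depend on $\theta_j$.

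First, $E^-_\tau\subseteq E_\tau$ for all $\tau$, whatever the value of $\theta_j$. This follows by induction from Lemma 2(1), since the next pending set consists of the unexpired left-over jobs and the new arrivals. By Lemma 2(1) again,
$$\lambda(W_t)\ge\lambda^-.\tag{3}$$

Second, suppose that $j$ is not processed by the end of slot $t$. Then it is left over in every slot from its arrival through $t$. By Lemma 2(2) and induction, the two runs process the same jobs through slot $t$, so $W_t=W(E_t^-)$. Lemma 2(2) also gives $\psi_r(\theta_j)=q_j<b_\infty$ and $F(q_j)\le W_t$. Hence, by Lemma 1(2),
$$F(\theta_j)\le rF(q_j)\le rW(E^-_t),$$
which means $\theta_j\le\lambda^-$.

So job $j$ is processed whenever $\theta_j>\lambda^-$, and it then keeps $w_j-\psi_r(\theta_j)$. This factor cancels against the density of $\theta_j$:
$$\mathbb E\big[u_j\mid(\theta_i)_{i\ne j}\big]\ge\frac{(w_j-\lambda^-)^+}{I_r(w_j)}\ge\frac{w_j-\lambda^-}{r}.$$
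Combining this with (3) and taking expectations gives (2). Lemma 3 completes the proof. ∎

**Lemma 5.** *If $I_r(w)>r$ for some $w>0$, then no randomized algorithm is $r$-competitive.*

*Proof.* We construct a distribution over inputs, and then bound the online and offline profits on it.

*Parameters.* The integrand of $I_r(w)$ is non-decreasing, so some lower Riemann sum exceeds $r$. Hence there are points $0=\theta_0<\dots<\theta_L=w$ and an $\varepsilon\in(0,1)$ such that, with $q_\ell=(1-\varepsilon)\psi_r(\theta_\ell)$,
$$S:=\sum_{\ell=0}^{L-1}\frac{\theta_{\ell+1}-\theta_\ell}{w-q_\ell}>r.$$
For each $\ell<L$ there is an integer $m_\ell\ge1$ with
$$m_\ell\theta_\ell-f(m_\ell)\ge rF(q_\ell).\tag{4}$$
Indeed, if $q_\ell=0$, take $m_\ell=1$. Otherwise $0\le rF(q_\ell)<F(\theta_\ell)$ by Lemma 1(2), and the definition of $F$ supplies $m_\ell$.

Let $M=\prod_\ell m_\ell$, and let $\mu$ be large. Put $N_{-1}=0$ and
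$$N_\ell=M\Big\lfloor\frac{\mu}{M(w-q_\ell)}\Big\rfloor,\qquad 0\le\ell<L.$$
These are non-decreasing multiples of $M$.

*The input.* In slot 1, $N_{L-1}$ jobs of net payoff $w$ arrive, and no job arrives later. Time is divided into phases $\ell=L-1,\dots,0$, in this order. Phase $\ell$ has $(N_\ell-N_{\ell-1})/m_\ell$ slots. At the end of each of its slots, $m_\ell$ jobs expire. They are chosen uniformly at random among all unexpired jobs, whether processed or not. These choices can all be made in advance.

Let $T$ be the last slot, $\ell(t)$ the phase of slot $t$, and $n_t$ the number of jobs available in slot $t$. The number $n_t$ is deterministic, and $n_t\le N_{\ell(t)}$. Therefore
$$w-\mu/n_t\le q_{\ell(t)}.\tag{5}$$

*Online profit.* Let an online algorithm process $k_t$ jobs in slot $t$. Let $Y_t$ count the jobs that are available in slot $t$ and have been processed by the end of it. The jobs that expire after slot $t$ are chosen independently of everything the algorithm has done so far. Hence
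$$\mathbb E[Y_{t+1}]=\frac{n_{t+1}}{n_t}\,\mathbb E[Y_t]+\mathbb E[k_{t+1}].$$
Dividing by $n_{t+1}$ and telescoping gives $\sum_t\mathbb E[k_t]/n_t=\mathbb E[Y_T]/n_T\le1$. By (5),
$$\mathbb E[C_{\mathsf{ALG}}]=\sum_t\mathbb E\Big[k_t\Big(w-\frac\mu{n_t}\Big)-f(k_t)\Big]+\mu\sum_t\frac{\mathbb E[k_t]}{n_t}\le\sum_tF(q_{\ell(t)})+\mu.\tag{6}$$

*Offline profit.* Process every job in its deadline slot. By (4), a slot of phase $\ell$ earns at least $m_\ell(w-\theta_\ell)+rF(q_\ell)$. So every input in the support satisfies
$$C_{\mathsf{OFF}}\ge\sum_{\ell=0}^{L-1}(N_\ell-N_{\ell-1})(w-\theta_\ell)+r\sum_tF(q_{\ell(t)}).\tag{7}$$
Summation by parts shows that the first sum equals $\sum_\ell N_\ell(\theta_{\ell+1}-\theta_\ell)$, which is at least $\mu S-Mw$. From (6) and (7),
$$\mathbb E[C_{\mathsf{OFF}}-rC_{\mathsf{ALG}}]\ge\mu(S-r)-Mw.$$
This is positive for large $\mu$, so some fixed input violates $r$-competitiveness. ∎

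*Proof of Theorem 1.* Lemmas 4 and 5 give the equivalence and the formula for $R$. If $R<\infty$, Lemma 1(3) shows that $I_R(w)=\lim_{r\downarrow R}I_r(w)\le R$ for every $w$. Hence $J(R)\le R$. ∎

*Proof of Theorem 2.* Put $\kappa=r/(r-1)$, so that det-Offer uses $q_j=w_j/\kappa$.

Suppose $(\kappa,r)$ is admissible, and let job $j$ be available in slot $t$. If $j$ is ever processed, then $ru_j=w_j$. Otherwise it is left over in slot $t$, and Lemma 2(2) gives $F(w_j)\le rF(q_j)\le rW_t$, that is, $w_j\le\lambda(W_t)$. In both cases (2) holds, and Lemma 3 applies.

Conversely, suppose $F(w)>rF(w/\kappa)$ for some $w>0$. Then $F(w/\kappa)$ is finite, and there are $m\ge1$ and $w'\in(0,w)$ with
$$mw'-f(m)>rF(w/\kappa).$$
Release $N$ jobs of net payoff $w'$ in slot 1, and suppose the algorithm processes $k$ of them in that slot. As in [12], give those $k$ jobs deadline slot $N+1$, and let the others expire after slot 1. Then $C_{\mathsf{ALG}}=kw'-f(k)$, so
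$$rC_{\mathsf{ALG}}-kw'=r\Big(\frac{kw'}\kappa-f(k)\Big)\le rF(w/\kappa)-\frac{rk(w-w')}{\kappa}.\tag{8}$$
The offline schedule earns $kw'$ by processing those $k$ jobs one at a time after slot 1. If $k\le N-m$, it also earns $mw'-f(m)$ in slot 1, which exceeds the right side of (8). If $k>N-m$ and $N$ is large, the right side of (8) is negative. In both cases $C_{\mathsf{OFF}}>rC_{\mathsf{ALG}}$. ∎

**Corollary 1.** *If $g$ is not linear and $D<\infty$, then $R<D$ and $R\le1+2\ln D$.*

*Proof.* Since $b_\infty>0$, we have $0<F(x_0)<\infty$ for some $x_0>0$. Iterating the inequality of an admissible pair shows that $F$ is finite everywhere, and hence continuous. Convexity and $F(0)=0$ give $F(\kappa x_0)\ge\kappa F(x_0)$, so every admissible pair has $r\ge\kappa$. By Theorem 2, $D\ge2$. By continuity, $\big(1+\frac1{D-1},D\big)$ is admissible.

For $1<r\le D$, put $\tau=\frac{r-1}{D-1}$ and $\eta=\frac{r-1}{(D-1)^2}$. By convexity,
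$$F((1+\eta)x)\le(1-\tau)F(x)+\tau F\Big(\Big(1+\frac1{D-1}\Big)x\Big)\le rF(x).$$
Lemma 1(4) then gives
$$J(r)\le(1+\eta)\ln(1+1/\eta).\tag{9}$$
At $r=D$, the right side is $D\ln D/(D-1)<D$. By continuity, it is less than $r$ for some $r<D$. Thus $R<D$.

Now let $r=1+2\ln D$, so that $r\ge2$. If $r\ge D$, the second claim follows from the first. Otherwise $\eta\ge(D-1)^{-2}$. Since $\eta\ln(1+1/\eta)\le1$, inequality (9) gives $J(r)\le1+\ln(1+(D-1)^2)\le r$. ∎

**Remark 2.** As a check, take $f(k)=\infty$ for $k\ge2$, so that a slot holds one job. Then $F(x)=x$ for $x\ge0$, and $J(r)=r\ln\frac r{r-1}$. The two formulas return the classical values $R=e/(e-1)$ and $D=2$.

## 4 $g(k)=k^\alpha$ for $\alpha>1$

Define $d_\alpha>1$, $x_\alpha>1$ and $\rho_\alpha$ by
$$d_\alpha-1=d_\alpha^{1/\alpha},\qquad x_\alpha^{\alpha-1}\big(1-e^{-x_\alpha}\big)=1,\qquad\rho_\alpha=x_\alpha^\alpha=\frac{x_\alpha}{1-e^{-x_\alpha}}.$$
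Each equation has a unique solution, and all three quantities decrease as $\alpha$ grows. (In the notation of the simplified min-LCR algorithm of [12], $d_\alpha=1+1/\beta$, where $\beta^\alpha+\beta^{\alpha-1}=1$.) We have $d_2=(3+\sqrt5)/2$, $x_2=1.34997\ldots$ and $\rho_2=1.8224\ldots$.

Two exponents play a special role:

- $\alpha_0=2\log_2(1+\sqrt2)=2.543\ldots$, at which $d_\alpha=1+\sqrt2$;
- $\alpha_1=2.328\ldots$, at which $x_\alpha$ equals the root $1.27846\ldots$ of $x=1+e^{-x}$. Here $\rho_{\alpha_1}=1.7718\ldots$.

**Theorem 3.** *Let $g(k)=k^\alpha$.*

1. *For every $\alpha>1$, $D=\max\{d_\alpha,1+\sqrt2\}$.*
2. *For $1<\alpha\le\alpha_1$, $R=\rho_\alpha$. For $\alpha>\alpha_1$, $\max\{\rho_\alpha,1.7\}\le R\le\rho_{\alpha_1}<1.772$.*

We prove the lower bounds first and then the upper bounds. Throughout, $p=\alpha/(\alpha-1)$ and
$$\Phi(y)=\max_{z\in\mathbb R_{\ge0}}\{zy-z^\alpha\}=(\alpha-1)(y/\alpha)^p.$$
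We have $F(x)=\max_k\{k(x+1)-k^\alpha\}\le\Phi(x+1)$. Rounding the real maximizer to an integer shows that $F(x)/\Phi(x)\to1$ as $x\to\infty$. For $\alpha\ge2$, the marginal cost $c_k=\alpha\int_0^1(k-y)^{\alpha-1}dy$ is convex in $k$, so $b_3\ge2b_2$.

### 4.1 Lower Bounds on the Competitive Ratio

**Lemma 6.** *For $\alpha>1$, $D\ge\max\{d_\alpha,1+\sqrt2\}$.*

*Proof.* By Theorem 2, it suffices to consider an admissible pair $(\kappa,r)$ with $\kappa=r/(r-1)$. Letting $x\to\infty$ in $F(\kappa x)\le rF(x)$ gives $\kappa^p\le r$. This rearranges to $r-1\ge r^{1/\alpha}$, so $r\ge d_\alpha$.

At $x=b_2$, we have $F(b_2)=b_2>0$ and $F(\kappa b_2)\ge(2\kappa-1)b_2$. Hence $r\ge2\kappa-1=\frac{r+1}{r-1}$, so $r\ge1+\sqrt2$. ∎

**Lemma 7.** *For $\alpha>1$, $R\ge\rho_\alpha$. For $\alpha\ge2$, also $R\ge1.7$.*

*Proof.* Suppose $J(r)\le r$, and put $s=r^{-1/p}$. Since $rF(\psi_r(\theta))=F(\theta)$ and $F/\Phi\to1$, we have $\psi_r(\theta)/\theta\to s$ as $\theta\to\infty$. By Fatou's lemma,
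$$r\ge\liminf_{w\to\infty}\int_0^1\frac{dy}{1-\psi_r(wy)/w}\ge\int_0^1\frac{dy}{1-sy}=\frac1s\ln\frac1{1-s}.$$
With $x=rs=r^{1/\alpha}$, this says that $1-e^{-x}\ge s=x^{1-\alpha}$. Hence $x\ge x_\alpha$ and $r\ge\rho_\alpha$.

Now let $\alpha\ge2$ and $r=1.7$. Scaling $f$ and $w$ by the same factor does not change $I_r(w)$, so we may measure both in units of $b_2$. Since $b_3\ge2b_2$, we get $F(x)=\max\{x,2x-1\}$ on $[0,2]$. On this interval, $\psi_r$ is piecewise linear through the points
$$(0,0),\qquad\Big(1,\frac1r\Big),\qquad\Big(\frac{r+1}2,1\Big),\qquad\Big(2,\frac{r+3}{2r}\Big),$$
with slopes $1/r$, $2/r$ and $1/r$. Integrating over the three pieces,
$$\frac{I_r(2)}r=\ln\frac{2}{2-1/r}+\frac12\ln\Big(2-\frac1r\Big)+\ln\frac{2r}{3(r-1)}=\ln\Big(\frac{68}{21}\sqrt{\frac{17}{24}}\Big).$$
The last argument exceeds $2.725>e$. So $J(1.7)>1.7$, and $R\ge1.7$. ∎

### 4.2 Upper Bounds on the Competitive Ratio

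Both upper bounds come from exhibiting admissible pairs. The next two lemmas are proved in the Appendix.

**Lemma 8.** *A pair $(\kappa,r)$ that is admissible for an exponent $\alpha>1$ is admissible for every larger exponent.*

**Lemma 9.** *For $\kappa>1$, the pair $(\kappa,\kappa^p)$ is admissible in each of the following cases:*

1. *$1<\alpha\le2$;*
2. *$2<\alpha\le3$, $\ \kappa\le2$, $\ 2\kappa-1\le\kappa^p$, and $\alpha(\alpha-1)3^{\alpha-2}\le19(1-1/\kappa)$.*

*Proof of Theorem 3.* The lower bounds are Lemmas 6 and 7.

*Part 1.* Let $\alpha\le\alpha_0$, $r=d_\alpha$ and $\kappa=r/(r-1)$. The equation defining $d_\alpha$ gives $\kappa^p=r$. If $\alpha\le2$, the pair $(\kappa,r)$ is admissible by Lemma 9(1).

If $2<\alpha\le\alpha_0$, then $1+\sqrt2\le r\le(3+\sqrt5)/2$. Hence $\kappa\le2$ and $2\kappa-1=\frac{r+1}{r-1}\le r$. Since $\alpha<2.55$,
$$\alpha(\alpha-1)3^{\alpha-2}<7.24<\frac{19}r=19\Big(1-\frac1\kappa\Big).$$
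So Lemma 9(2) applies.

By Theorem 2, $D\le d_\alpha$ for all $\alpha\le\alpha_0$. For $\alpha>\alpha_0$, the pair obtained at $\alpha_0$ remains admissible by Lemma 8, which gives $D\le1+\sqrt2$.

*Part 2.* Let $\alpha\le\alpha_1$, $x=x_\alpha$, $r=x^\alpha$ and $\kappa=x^{\alpha-1}=1/(1-e^{-x})$. Then
$$\kappa^p=r\qquad\text{and}\qquad\kappa\ln\frac\kappa{\kappa-1}=\kappa x=r.$$
By Lemma 1(4) and Theorem 1, it is enough to show that $(\kappa,r)$ is admissible. For $\alpha\le2$, this is Lemma 9(1).

For $2<\alpha\le\alpha_1$, we have $1+e^{-x}\le x<1.35$. The left inequality reads $2-1/\kappa\le x$, that is, $2\kappa-1\le r$. Also $\kappa<2$, because $x>1$. Since $\alpha<2.33$,
$$\alpha(\alpha-1)3^{\alpha-2}<4.46<19e^{-1.35}<19\Big(1-\frac1\kappa\Big).$$
So Lemma 9(2) applies.

For $\alpha>\alpha_1$, the pair obtained at $\alpha_1$ remains admissible by Lemma 8, which gives $R\le\rho_{\alpha_1}$. ∎

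## Appendix

Here $g(k)=k^\alpha$, so $0=b_1<b_2<\cdots\to\infty$. On $[b_k,b_{k+1}]$ we have $F(x)=kx-f(k)$. The function $F(\kappa x)-rF(x)$ is therefore convex on each such interval, and it vanishes at $x=0$. Consequently, $(\kappa,r)$ is admissible if and only if
$$F(\kappa b_k)\le rF(b_k)\quad\text{for all }k\ge2.\tag{10}$$

### A.1 Proof of Lemma 8

Substitute $F(x)=\sum_i(x-b_i)^+$ in (10) and divide by $b_k$. The condition becomes
$$\sum_{i\le k}\Big(\kappa-r+(r-1)\frac{b_i}{b_k}\Big)+\sum_{i>k}\Big(\kappa-\frac{b_i}{b_k}\Big)^+\le0.$$
The terms with $i=1$ and $i=k$ do not depend on $\alpha$. It therefore suffices to show that $b_i/b_k$ is non-increasing in $\alpha$ whenever $2\le i<k$, since then no term on the left increases with $\alpha$.

For $k\ge2$,
$$b_k=\alpha(\alpha-1)\int_0^1\!\!\int_y^{y+k-1}t^{\alpha-2}\,dt\,dy=\alpha(\alpha-1)\int_0^kt^{\alpha-2}K_k(t)\,dt,$$
where $K_k(t)=(\min\{t,1,k-t\})^+$. Thus $b_i/b_k$ is the mean of $K_i/K_k$ under the probability density on $(0,k)$ proportional to $t^{\alpha-2}K_k(t)$.

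The function $K_i/K_k$ equals $1$ on $(0,i-1]$, equals $i-t$ on $[i-1,i]$, and vanishes afterwards. So it is non-increasing. Replacing $\alpha$ by $\alpha'>\alpha$ reweights the density by the increasing function $t^{\alpha'-\alpha}$. An increasing function and a non-increasing function have non-positive covariance, so the mean does not increase. ∎

### A.2 Proof of Lemma 9

*Case 1.* We show that $F(x)/x^p$ is non-increasing on $(0,\infty)$. On $(b_k,b_{k+1})$, the required inequality $xF'(x)\le pF(x)$ is equivalent to $\alpha f(k)\le kx$. It suffices to check this at $x=b_k$, where it reads $\alpha k^{\alpha-1}-c_k\le\alpha-1$. Since $t^{\alpha-1}$ is concave,
$$\alpha k^{\alpha-1}-c_k=\alpha\int_0^1\big(k^{\alpha-1}-(k-y)^{\alpha-1}\big)dy\le\alpha\int_0^1\big(1-(1-y)^{\alpha-1}\big)dy=\alpha-1.$$

*Case 2.* We verify (10) with $r=\kappa^p$. For $k=2$, we have $\kappa b_2\le2b_2\le b_3$. Hence $F(\kappa b_2)=(2\kappa-1)b_2\le\kappa^pF(b_2)$.

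Now let $k\ge3$ and $\delta=1-1/\kappa$. Since $\Phi$ is homogeneous of degree $p$ and $b_k=c_k-1$,
$$F(\kappa b_k)\le\Phi(\kappa b_k+1)=\kappa^p\,\Phi(c_k-\delta),\qquad F(b_k)=kc_k-k^\alpha.$$
So it is enough to prove $\Phi(c_k-\delta)\le kc_k-k^\alpha$. By the definition of $\Phi$, this is the statement that
$$k^\alpha+c_k(z-k)-z^\alpha\le\delta z\quad\text{for all real }z\ge0.\tag{11}$$

The left side of (11) is the line through the graph of $z^\alpha$ at $k-1$ and $k$, minus $z^\alpha$. It is non-positive outside $[k-1,k]$. Inside this interval, the error bound for linear interpolation shows that it is at most
$$\tfrac12\alpha(\alpha-1)k^{\alpha-2}(z-k+1)(k-z).$$
By the inequality of arithmetic and geometric means,
$$\frac{(z-k+1)(k-z)}z=2k-1-z-\frac{k(k-1)}z\le2k-1-2\sqrt{k(k-1)}=\frac1{(\sqrt k+\sqrt{k-1})^2}.$$
Hence (11) holds provided that
$$\frac{\alpha(\alpha-1)\,k^{\alpha-3}}{2\,\big(1+\sqrt{1-1/k}\big)^2}\le\delta.$$
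For $\alpha\le3$, the left side decreases in $k$. At $k=3$ it equals $\alpha(\alpha-1)3^{\alpha-2}/(10+4\sqrt6)$. This is at most $\delta$ by hypothesis, because $10+4\sqrt6>19$. ∎
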